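# Lee–Yang phenomena in the limit distribution of chromatic roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikvári, Frenkel, Hladký and Hubai conjectured that the rescaled chromatic roots of a convergent sequence of dense graphs have a weak limit. We disprove this conjecture: deleting one edge can move a positive proportion of the roots by a distance proportional to the number of vertices. Convergence fails even for graphs sampled from a fixed step graphon. The cause is a residue which dominates the other contributions to an exponential integral. With a second integral we show that, for $p\to0$ and $np\to\infty$, the chromatic roots of $G(n,p)$ accumulate along an anti-Stokes curve, the circle $|q|=np$.

## 1 Introduction

This paper concerns the probability measure
$$\nu_G:=\frac1{v(G)}\sum_{P(G,q)=0}\delta_{q/v(G)} .$$
Here $P(G,q)$ is the chromatic polynomial of a graph $G$ with $v(G)$ vertices, and roots are counted with multiplicity. A sequence of graphs of growing order is *convergent* if the homomorphism density of every fixed graph converges along it. Its limit is a graphon.

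Csikvári, Frenkel, Hladký and Hubai proved that the holomorphic moments $\int z^k\,d\nu_G$ converge along every convergent sequence [CFHH17, Theorem 1.3]. Their main conjecture is that the measures themselves converge weakly [CFHH17, Conjecture 1.5]. This would attach a chromatic root distribution to every graphon. They single out graphs sampled from a fixed graphon as a weak form of the conjecture. They also ask whether adding a graph of maximum degree $\Delta$ moves the chromatic roots by only $O(\Delta)$ [CFHH17, Problem 4.2].

All three statements are false. The precise versions are Theorem 4.1 and Corollary 4.2.

**Main Theorem** (informal). *There are explicit graphs $G_n$ on $30n$ vertices, converging to a step graphon $W$, and edges $e_n$ of $G_n$ with the following property. In a disc of radius proportional to $n$, every integer is at least a triple chromatic root of $G_n$. The chromatic roots of $G_n-e_n$ in this disc are exactly the integers, and each is double. Hence weak convergence fails. It also fails almost surely for random samples of $W$.*

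Limits of chromatic root distributions were first studied for graphs of bounded degree by Abért and Hubai [AH15], who proved convergence of holomorphic moments. Extensions appear in [CF16, Fre18]. In the sparse setting, paths and cycles show that weak convergence can fail [AH15]. That example disappears after division by $v(G)$, and the conjecture asserts that it has no dense counterpart. For the matching polynomial, whose roots are real, the analogue of the conjecture holds [CFHH17]. Saddle-point asymptotics for evaluations of chromatic polynomials of complete multipartite graphs were recently obtained in [Sun26].

Our approach comes from Wiesmann's work on edge-coloured graphs [Wie26], which builds on [BKW78, Sok04]. There, a graph polynomial is written as an exponential integral and split into competing exponential terms. Zeros accumulate on anti-Stokes curves, where two contributing terms have equal size. Whether a term contributes at all is a topological question, and the answer can change discontinuously.

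The key step is to produce such a change with a single edge. For our graphs, $P(G,zn)$ is governed by an integral of the form
$$\oint e^{n\Phi(k/n,\,z)+o(n)}\,\rho\;\frac{dk}{\sin\pi k}.$$
The exponent $\Phi$ depends only on the graphon, but the rational factor $\rho$ depends on the graph. For $G_n$ it is constant, and for $G_n-e_n$ it has a simple pole. On an open set of $z$ the residue dominates all other contributions. It cancels one root at each integer and leaves no room for further roots.

The same approach gives a positive result for sparser graphs. If $p\to0$ and $np\to\infty$, the chromatic roots of $G(n,p)$, divided by $np$, have the limit law $(1+\cos\theta)\,d\theta/2\pi$ on the unit circle (Theorem 5.1). Van Bussel et al. [VB+10] observed numerically that the chromatic roots of small random graphs follow a curve whose crossing point with the real axis scales linearly with the average degree.

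**Outline of the article.** Section 2 constructs the graphs and writes their chromatic polynomials as alternating sums. Section 3 splits these sums into residues and an exponentially smaller remainder (Theorem 3.2). The main theorem is proved in Section 4. Section 5 treats random graphs and can be read independently.

## 2 Joins of cliques

We write $(x)_m=x(x-1)\cdots(x-m+1)$. The symbol $\sqcup$ denotes disjoint union, and $\vee$ denotes the join, in which all edges between the two graphs are added.

**Definition 2.1.** For a vector $\mathbf a=(a_1,a_2,b,d_1,d_2,r,s)$ of positive integers, let
$$H(\mathbf a):=K_b\sqcup K_r\sqcup\bigl(K_s\vee(K_{d_1}\sqcup K_{d_2})\bigr),\qquad G(\mathbf a):=(K_{a_1}\sqcup K_{a_2})\vee H(\mathbf a).$$
The *gap* of $\mathbf a$ is $g:=s-r$. A sequence of vectors $\mathbf a(n)$, indexed by real numbers $n\to\infty$, is *admissible* if
$$\mathbf a(n)/n\to(3,3,8,4,4,4,4).$$
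For integers $n\ge1$, put $G_n:=G(3n,3n,8n,4n,4n,4n,4n)$, and let $e_n$ be an edge of its clique $K_r$.

Along every admissible sequence, $G(\mathbf a)$ converges to the same $\{0,1\}$-valued graphon $W$ with seven steps. The graphs $G_n-e_n$ also converge to $W$. We abbreviate
$$m_1:=b,\qquad m_2:=s+d_1,\qquad m_3:=s+d_2,\qquad x_k:=q-a_1-a_2+k .$$
For an admissible sequence, each $m_i$ equals $8n+o(n)$.

**Proposition 2.2.** *With $\rho(x):=(x)_r/(x)_s$, we have*
$$P(G(\mathbf a),q)=\sum_{k=0}^{\min(a_1,a_2)}\binom{a_1}{k}\binom{a_2}{k}k!\,(q)_{a_1+a_2-k}\;\rho(x_k)\prod_{i=1}^3(x_k)_{m_i}. \tag{1}$$
*The polynomial $P(G_n-e_n,q)$ is given by the formula for $G_n$, with $\rho=1$ replaced by*
$$\rho(x)=1+\frac1{x-4n+1}. \tag{2}$$

*Proof.* It suffices to treat large integers $q$. The graph $K_{a_1}\sqcup K_{a_2}$ has $\binom{a_1}{k}\binom{a_2}{k}k!\,(q)_{a_1+a_2-k}$ proper colourings in which the two cliques share exactly $k$ colours. Each leaves $x_k$ colours for $H(\mathbf a)$. Colouring $K_s$ first gives
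$$P(H(\mathbf a),x)=(x)_b\,(x)_r\,(x)_s\,(x-s)_{d_1}(x-s)_{d_2}=\rho(x)\prod_i(x)_{m_i}.$$
This proves (1). By deletion and contraction, removing an edge of $K_r$ replaces $(x)_r$ by $(x)_r+(x)_{r-1}$, which gives (2). ∎

**Example 2.3.** For $n=1$,
$$P(G_1,q)=(q)_6(q-6)_8^3+9\,(q)_5(q-5)_8^3+18\,(q)_4(q-4)_8^3+6\,(q)_3(q-3)_8^3 .$$
Every summand has a triple zero at $q=6,\dots,10$. Deleting $e_1$ multiplies the $k$-th summand by $1+1/(q-9+k)$, so $6,7,8,9$ become double roots.

In general, deleting $e_n$ releases $3n+1$ roots from the integers. We must show that they do not simply move a short distance. For this we put (1) into analytic form. Define
$$\varphi(k):=\frac{\Gamma(x_k+1)^2\prod_{i=1}^3\Gamma(m_i-x_k)}{\Gamma(k+1)\,\Gamma(a_1-k+1)\,\Gamma(a_2-k+1)} .$$

**Corollary 2.4.** *Let $\mathbf a$ be admissible, let $n$ be large, and let $|q-9n|\le n$. Then, as meromorphic functions of $q$,*
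$$P(G(\mathbf a),q)=\pm\,a_1!\,a_2!\,\Gamma(q+1)\Bigl(\frac{\sin\pi q}{\pi}\Bigr)^3\sum_{k=0}^{\min(a_1,a_2)}(-1)^k\varphi(k)\rho(x_k). \tag{3}$$
*If $g\le0$, every integer in this disc is a root of multiplicity at least three.*

*Proof.* For all $k$ in the sum, $2n-o(n)\le\Re x_k\le7n+o(n)$. Thus none of the gamma functions has a pole. We have $(q)_{a_1+a_2-k}=\Gamma(q+1)/\Gamma(x_k+1)$, and the reflection formula gives
$$(x_k)_m=\Gamma(x_k+1)\,\Gamma(m-x_k)\,\frac{\sin\pi(m-x_k)}{\pi}.$$
Here $\sin\pi(m-x_k)=\pm(-1)^k\sin\pi q$, with a sign independent of $k$. Substituting into (1) proves (3). If $g\le0$, then $\rho$ is a polynomial, so the sum in (3) is holomorphic. ∎

## 3 Residue decomposition

Fix an admissible sequence, and write $q=zn$, $k=\kappa n$ and $\xi=z-6+\kappa$. Using principal logarithms, put
$$\Phi(\kappa,z):=2\xi\log\xi+3(8-\xi)\log(8-\xi)-\kappa\log\kappa-2(3-\kappa)\log(3-\kappa).$$
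Up to a constant, the arguments of the gamma functions in the numerator of $\varphi$, minus those in the denominator, add up to $m_1+m_2+m_3-q$. This does not depend on $k$. Stirling's formula therefore gives
$$|\varphi(k)|=\bigl|(n/e)^{m_1+m_2+m_3-q}\bigr|\,\exp\bigl(n\,\Re\Phi(\kappa,z)+o(n)\bigr). \tag{4}$$
The estimate is uniform for $|z-9|\le1$, both over the integers $k$ occurring in (3) and over complex $\kappa$ with $|\kappa-1|\le3/4$. For the $o(n)$ integers $k>3n$ that may occur, we read $\kappa=3$.

### 3.1 Step 1: choosing the contour

If $g\ge1$, the poles of $\rho$ lie at $\xi=4+o(1)$, that is, at $\kappa=10-z+o(1)$. The clique sizes were chosen so that, at $z=9$, this is also where $|\varphi|$ is largest.

**Lemma 3.1.** *There are $\alpha\in(0,\frac12)$, $\delta\in(0,\frac\alpha2)$ and $\gamma>0$ with the following property. Let $Q$ be the open square $|\Re\kappa-1|<\alpha$, $|\Im\kappa|<\alpha$, and let $\mathcal K:=\partial Q\cup([0,3]\setminus Q)$. For $\kappa\in\mathcal K$ and $|z-9|\le\delta$,*
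$$\Re\Phi(\kappa,z)-\pi|\Im\kappa|\le\Re\Phi(10-z,z)-\pi\delta-2\gamma. \tag{5}$$

*Proof.* Put $\Phi_0(\kappa)=\Phi(\kappa,9)$. On $(0,3)$ we have
$$\Phi_0'(\kappa)=\log\frac{(3+\kappa)^2(3-\kappa)^2}{\kappa(5-\kappa)^3},\qquad \Phi_0''(\kappa)=\frac2{3+\kappa}+\frac3{5-\kappa}-\frac1\kappa-\frac2{3-\kappa}.$$
In particular $\Phi_0'(1)=0$. By convexity, the two positive terms of $\Phi_0''$ have sum at most $11/6$. By the Cauchy–Schwarz inequality,
$$\frac1\kappa+\frac2{3-\kappa}\ge\frac{(1+\sqrt2)^2}3>\frac{11}6 .$$
Hence $\kappa=1$ is the unique maximum point of $\Phi_0$ on $[0,3]$.

Choose $\alpha$ so small that $|\Phi_0'|\le1$ on $\overline Q$. Every $\kappa\in\mathcal K$ then satisfies
$$\Re\Phi_0(\kappa)-\pi|\Im\kappa|\le\Phi_0(\Re\kappa)-2|\Im\kappa|<\Phi_0(1).$$
By compactness, the left-hand side is at most $\Phi_0(1)-3\gamma$ for some $\gamma>0$. Uniform continuity gives (5) for small $\delta$. ∎

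### 3.2 Step 2: collecting the residues

Let $\mathbb D_n$ be the disc $|q-9n|\le\delta n$. Put $k_*:=r+a_1+a_2-q$, so that $x_{k_*}=r$.

**Theorem 3.2.** *Let $\mathbf a$ be admissible with $g\ge1$. For large $n$ we have*
$$P(G(\mathbf a),q)=A(q)\,\sin^2(\pi q)\,f(q)\qquad(q\in\mathbb D_n),$$
*where $A$ and $f$ are holomorphic, $A$ has no zeros, and uniformly on $\mathbb D_n$*
$$f(q)=\sum_{j=0}^{g-1}\binom{g-1}{j}\frac{\varphi(k_*+j)}{\varphi(k_*)}+O(e^{-\gamma n}). \tag{6}$$
*The polynomial $P(G_n-e_n,q)$ has a factorisation of the same form, with $f(q)=1+O(e^{-\gamma n})$.*

*Proof.* Take the square $nQ$ and move each vertical side to a nearest line $\Re k\in\mathbb Z+\frac12$. Let $\mathcal C$ be the positively oriented boundary of the resulting rectangle. Define
$$E(q):=\frac1{2\pi i}\oint_{\mathcal C}\frac{\pi\,\varphi(k)\rho(x_k)}{\sin\pi k}\,dk+\sum_{k\text{ outside }\mathcal C}(-1)^k\varphi(k)\rho(x_k),$$
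where the sum runs over indices of (3).

We have $\rho(x_k)=\prod_{j=0}^{g-1}(k-k_*-j)^{-1}$, with $g=o(n)$ and $k_*/n=10-z+o(1)$. The poles $k_*+j$ therefore lie inside $\mathcal C$, at distance at least $\alpha n/3\ge g$ from it. So $E$ is holomorphic on $\mathbb D_n$, and $|\rho(x_k)|\le1/(g-1)!$ on and outside $\mathcal C$.

On $\mathcal C$ we have $|\sin\pi k|\ge\frac14e^{\pi|\Im k|}$, and on $\mathbb D_n$ we have $|\sin\pi q|\le e^{\pi\delta n}$. Combining these bounds with (4) and (5) gives
$$\Bigl|\frac{(g-1)!\,\sin(\pi q)\,E(q)}{\varphi(k_*)}\Bigr|\le e^{-2\gamma n+o(n)} . \tag{7}$$

Now let $q\notin\mathbb Z$, so that all poles inside $\mathcal C$ are simple. The residue at an integer $k$ is $(-1)^k\varphi(k)\rho(x_k)$. The residue at $k_*+j$ is
$$\frac{\pi\,\varphi(k_*+j)}{(-1)^j\sin\pi k_*}\cdot\frac{(-1)^{g-1-j}}{j!\,(g-1-j)!}.$$
The two factors $(-1)^j$ cancel, and $\sin\pi k_*=\pm\sin\pi q$. The residue theorem yields
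$$\sum_k(-1)^k\varphi(k)\rho(x_k)=E(q)\pm\frac{\pi}{(g-1)!\,\sin\pi q}\sum_{j=0}^{g-1}\binom{g-1}j\varphi(k_*+j).$$
Insert this into (3) and set
$$A(q):=\pm\frac{a_1!\,a_2!\,\Gamma(q+1)\,\varphi(k_*)}{\pi^2\,(g-1)!}.$$
Then (6) follows from (7). The identity extends to integers $q$ by continuity.

For $G_n-e_n$, the function (2) has one simple pole, at $x=4n-1$, with residue $1$. It is bounded by $2$ on and outside $\mathcal C$. The argument for $g=1$ applies with $k_*=10n-1-q$. ∎

**Remark 3.3.** The remainder $E$ is exponentially smaller than the largest term of (3) because the signs alternate. For $g\le0$ it is the whole sum. For $g\ge1$ an additional term appears, whose exponential order does not depend on the size of the gap. Thus a term of the asymptotic expansion is switched on by the sign of $s-r$, which the graphon does not record.

## 4 Accumulation of zeros

Let $D$ be the open disc with centre $3/10$ and radius $\delta/60$. Fix a continuous function $\chi\ge0$ on $\mathbb C$, compactly supported in $D$, such that $I:=\int_{\mathbb R}\chi(t)\,dt$ is positive.

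**Theorem 4.1** (Main result).

1. *For large $n$, every integer in $\mathbb D_n$ is a root of $P(G_n,q)$ of multiplicity at least three. The roots of $P(G_n-e_n,q)$ in $\mathbb D_n$ are exactly these integers, each with multiplicity two.*
2. *Along an admissible sequence with $g\le0$, we have $\liminf\int\chi\,d\nu_{G(\mathbf a)}\ge3I$. Along an admissible sequence with $g\ge1$, we have $\int\chi\,d\nu_{G(\mathbf a)}\to2I$. Also $\int\chi\,d\nu_{G_n-e_n}\to2I$.*

*In particular, the sequence $G_1,\ G_2-e_2,\ G_3,\ G_4-e_4,\dots$ converges to $W$, but its rescaled chromatic measures do not converge weakly.*

*Proof.* Part 1 follows from Corollary 2.4 and the last assertion of Theorem 3.2.

For part 2, write $v=30n+o(n)$ for the number of vertices. For large $n$, the condition $q/v\in\operatorname{supp}\chi$ implies $|q-9n|\le\delta n/2$. Moreover,
$$\frac1v\sum_{j\in\mathbb Z}\chi(j/v)\to I .$$
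This proves the claims for $g\le0$ and for $G_n-e_n$.

Suppose $g\ge1$. The factor $\sin^2\pi q$ in Theorem 3.2 contributes $2I+o(1)$. It remains to show that $f$ has $o(n)$ zeros in $|q-9n|\le\delta n/2$. Since $g=o(n)$, equations (4) and (6) give $|f|\le e^{o(n)}$ on $\mathbb D_n$. At the centre $q=9n$, all summands in (6) are positive and the first equals $1$. Hence $|f(9n)|\ge1/2$ for large $n$. By Jensen's formula, the number of zeros in the smaller disc is at most $\log(2e^{o(n)})/\log2=o(n)$. ∎

To sample from $W$, let $X_1,X_2,\dots$ be independent and uniform on $[0,1]$. The graph $\mathbb G(M,W)$ has vertices $1,\dots,M$, with $i\ne j$ adjacent when $W(X_i,X_j)=1$.

**Corollary 4.2.**

1. *Almost surely, the measures $\nu_{\mathbb G(M,W)}$ do not converge weakly. Nor do they converge in probability to a deterministic measure.*
2. *Every bijection between the chromatic roots of $G_n$ and those of $G_n-e_n$ moves at least $\delta n/2-O(1)$ roots by at least $\delta n/4$.*
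3. *The graphons for which the conjecture fails are dense in the cut metric.*

*Proof.* 1. Put $n=M/30$. By the strong law of large numbers, almost surely the samples are eventually of the form $G(\mathbf a)$ for an admissible sequence. The steps of $W$ corresponding to $K_r$ and $K_s$ have equal measure. So the gap, as a function of $M$, is a lazy symmetric random walk on $\mathbb Z$. It is almost surely positive infinitely often and negative infinitely often, and $\mathbb P(g\ge1)\to1/2$. Both claims follow from Theorem 4.1(2).

2. The graph $G_n$ has at least $9\delta n/2-O(1)$ roots in $|q-9n|\le3\delta n/4$. The graph $G_n-e_n$ has $4\delta n+O(1)$ roots in all of $\mathbb D_n$. The excess must be sent outside $\mathbb D_n$.

3. Let $W_0$ be a graphon and let $\varepsilon\in(0,1)$. Choose graphs $F_n\to W_0$ with $30n/(30n+v(F_n))\to\varepsilon$. The sequences $F_n\sqcup G_n$ and $F_n\sqcup(G_n-e_n)$ have a common limit, within cut distance $2\varepsilon$ of $W_0$. Their roots coming from $F_n$ agree. By Theorem 4.1(1), the integrals of $\chi(z/\varepsilon)$ against their measures differ by at least $\varepsilon I-o(1)$. Now interleave the two sequences. ∎

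**Remark 4.3.** Our analysis is local and does not locate the released roots. By analogy with [Wie26], we expect them to lie on the anti-Stokes curve where the residue balances the saddle points of $\Phi(\kappa,z)\pm i\pi\kappa$. We neither prove nor use this.

## 5 Connections to random graphs

We now average over graphs, as in [Wie26], and obtain an integral whose anti-Stokes curve carries the entire limit measure. The notation of the previous sections is no longer in force.

**Theorem 5.1.** *Let $p=p(n)\to0$ with $np\to\infty$. The uniform measure on the chromatic roots of $G(n,p)$, divided by $np$, converges weakly in probability to the measure $(1+\cos\theta)\,d\theta/2\pi$ on the unit circle $\{e^{i\theta}\}$.*

Write $G=G(n,p)$, $y:=1-p=e^{-1/N}$ and $c:=n/N$. Then $N,c\to\infty$, $np\le c$ and $c\sim np$, so we may rescale by $c$. We combine a second moment bound with Jensen's formula, a strategy used for other random polynomials in [EM18, BHLLR25].

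For a partition $\sigma$ of the vertex set, let $G/\sigma$ be the simple graph on its blocks in which two blocks are adjacent if some edge joins them. Put $P_\sigma(q):=\mathbb E\,P(G/\sigma,q)$. For an edge set $T\subseteq K_n$, let $\sigma(T)$ be the partition into its components.

**Lemma 5.2.** *For all $q\in\mathbb C$,*
$$\mathbb E|P(G,q)|^2\le\sum_{T\subseteq K_n\text{ a forest}}p^{|T|}\,|P_{\sigma(T)}(q)|^2 .$$

*Proof.* Let $X_e$ indicate that $e\in G$. For a positive integer $q$, the value $P(G,q)$ is the sum over all $q$-colourings of $\prod_e(1-X_e\mathbf 1[e\text{ monochromatic}])$. Substitute $X_e=p+(X_e-p)$ and expand. If $\iota(\sigma)$ counts the pairs of vertices inside blocks of $\sigma$, we obtain
$$P(G,q)=\sum_{H\subseteq K_n}y^{\iota(\sigma(H))-|H|}\,P_{\sigma(H)}(q)\prod_{e\in H}(p-X_e).$$
This polynomial identity holds for all complex $q$. The products are orthogonal, with second moments $(py)^{|H|}$. Hence
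$$\mathbb E|P(G,q)|^2=\sum_\sigma y^{\iota(\sigma)}|P_\sigma(q)|^2\sum_{H:\,\sigma(H)=\sigma}p^{|H|}y^{\iota(\sigma)-|H|}.$$
The inner sum is the probability that every block of $\sigma$ induces a connected subgraph. A union bound over spanning trees of the blocks finishes the proof. ∎

**Proposition 5.3.** *For every $\eta>0$ there is $\varepsilon>0$ such that, for large $n$, all real $\theta$ and all $\sigma$ with $n-j$ blocks, $j\le\varepsilon n$,*
$$|P_\sigma(ce^{i\theta})|\le c^{\,n-j}\exp\bigl(n(\eta-\tfrac12\cos\theta)\bigr).$$

*Proof.* Fix $R<1$ with $-\log R<\eta/2$. Implied constants may depend on $R$, and $\varepsilon$ is small in terms of $R$ and $\eta$.

Let $\sigma$ have $n_0$ singletons and further blocks of sizes $s_1,\dots,s_k\ge2$. Then $n_0+k=n-j$, $k\le\varepsilon n$ and $\sum s_i\le2\varepsilon n$. The generating function of one colour class is
$$F(x,\mathbf t):=\sum_{\ell\ge0}\ \sum_{J\subseteq\{1,\dots,k\}}\frac{x^\ell}{\ell!}\,y^{\left((\ell+\sum_Js_i)^2-\ell-\sum_Js_i^2\right)/2}\prod_{i\in J}t_i .$$
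The exponent of $y$ counts the pairs of vertices of the class that lie in different blocks. Consequently
$$P_\sigma(q)=n_0!\,[x^{n_0}t_1\cdots t_k]\,F(x,\mathbf t)^q, \tag{8}$$
first for positive integers $q$, and then for all $q$ because both sides are polynomials. For $k=0$, formula (8) is classical [Tut67, SS09], as is the Gaussian integral below [Mah40].

We estimate $F$ on the set
$$x=N\sqrt y\,we^w,\qquad|w|\le R,\qquad|t_i|\le e^{-8s_i}/c .$$
There $|x|+\sum|t_i|\le4N$. Fewer than $c$ blocks have $s_i>N$, so the $|t_i|$ of these blocks add up to at most $e^{-8N}$. The terms of $F$ involving such a block therefore total at most $e^{-4N}$ in modulus.

Let $F_0$ be the sum of the other terms. Since $y^{S^2/2}=\mathbb E\,e^{iSu}$ for a centred Gaussian $u$ of variance $1/N$, we have
$$F_0=\sqrt{\frac N{2\pi}}\int_{\mathbb R}e^{N\Psi(iu)}\,du,\qquad\Psi(v):=\frac{v^2}2+we^{w+v}+h(v),$$
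where
$$h(v):=\frac1N\sum_{s_i\le N}\log\bigl(1+t_ie^{s_i^2/(2N)+s_iv}\bigr).$$
For $\Re v\le3$ we have $|h|\le k/(Nc)\le\varepsilon$. By Cauchy's estimates, the first three derivatives of $h$ are $O(\varepsilon)$ for $\Re v\le2$.

Without $h$, the function $\Psi'$ has a simple zero at $v=-w$, with derivative $1+w$. By Rouché's theorem, $\Psi$ has a critical point $v_*=-w+O(\varepsilon)$, depending continuously on $(w,\mathbf t)$. Its critical value is $\Psi(v_*)=w+w^2/2+O(\varepsilon)$.

Shift the contour to the vertical line through $v_*$, which the Gaussian decay permits. On this line $|\Psi''-1|\le(1+R)/2$ and $|\Psi'''|\le2$. In particular,
$$\Re\Psi(v_*+iu)\le\Re\Psi(v_*)-(1-R)u^2/4\qquad(u\in\mathbb R).$$
Laplace's method gives, uniformly,
$$F_0=e^{N\Psi(v_*)}\bigl(\Psi''(v_*)^{-1/2}+o(1)\bigr).$$
Thus $|F_0|\ge e^{-2N}$ and $F=F_0(1+o(1))$. The quantity $Fe^{-N\Psi(v_*)}$ stays in a compact subset of the right half-plane. So $F$ has no zeros on our set, and the branch of its logarithm that vanishes at the origin satisfies
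$$\log F=N\bigl(w+w^2/2+O(\varepsilon)\bigr)+O(1).$$

Put $\zeta=e^{i\theta}$. Apply Cauchy's formula to (8) on $|w|=R$, $|t_i|=e^{-8s_i}/c$, using $dx/x=(1+w)\,dw/w$. Since $n_0!\le e^{o(n)}(n/e)^{n_0}$ and $c=o(n)$, we obtain
$$|P_\sigma(c\zeta)|\le c^{\,n-j}\exp\Bigl(n\max_{|w|=R}\Re\Lambda(w)+O(\varepsilon n)+o(n)\Bigr),$$
where
$$\Lambda(w):=\zeta\Bigl(w+\frac{w^2}2\Bigr)-w-\log w-1. \tag{9}$$
For $w=e^{i(\beta-\theta/2)}$ on the unit circle, a direct computation gives
$$\Re\Lambda(w)=-\tfrac12\cos\theta-\bigl(\sin\beta+\sin\tfrac\theta2\bigr)^2 .$$
The maximum principle for the polynomial part of $\Lambda$ now shows that $\Re\Lambda\le-\frac12\cos\theta-\log R$ on $|w|=R$. Taking $\varepsilon$ small completes the proof. ∎

To exclude roots inside the circle we need one lower bound. By Stanley's theorem [Sta73], $|P(G,-1)|$ is the number of acyclic orientations of $G$.

**Lemma 5.4.** *For every $\eta>0$, with probability tending to one, $|P(G,-1)|\ge c^ne^{-\eta n}$.*

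*Proof.* Fix a small $\tau>0$. Put $b=\lceil\tau N\rceil$ and $m_i=n-ib$, and let $L$ be maximal with $m_L\ge n/\sqrt c$. Start with $V_0=\{1,\dots,b\}$. For $i=1,\dots,L$, let $C_i$ be the set of unused vertices with a neighbour in $V_{i-1}$. Choose the layer $V_i$ uniformly among the $b$-subsets of $C_i$, and stop if there is none.

Each stage examines new pairs only. Given the past, $|C_i|$ is therefore binomial with parameters $m_i$ and $1-y^b\ge\tau(1-\tau/2)$. Pairs inside a layer are never examined. Call a run *good* if $|C_i|\ge(1-\tau)\tau m_i$ for all $i$ and at most $\tau n$ edges lie inside layers. By Chernoff's bound, the run is good with probability $1-o(1)$.

Hence, with probability $1-o(1)$, the graph $G$ is such that a good run has conditional probability at least $1/2$. For such $G$, the number of good runs is at least
$$\frac12\prod_{i=1}^L\binom{\lceil(1-\tau)\tau m_i\rceil}{b}\ \ge\ e^{-o(n)}\prod_{i=1}^L\Bigl((1-\tau)\,ec\,\frac{m_i}n\Bigr)^b\ \ge\ (1-\tau)^nc^ne^{-o(n)} .$$
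Here we used $b\to\infty$, $b=o(m_L)$, $\prod_i(m_i/n)^b\ge n!/n^n$ and $Lb=n-O(n/\sqrt c)$.

Given a good run, let $Z$ be the complement of $V_1\cup\dots\cup V_L$. Order the vertices as $V_1,\dots,V_L,Z$, using labels within each set, and orient all edges forwards. Mark each vertex outside $Z$ that has an in-neighbour in its own layer.

The orientation, the set $Z$ and the marked set determine the run. Indeed, delete $Z,V_1,\dots,V_{i-1}$. The sources of the remaining graph are exactly the unmarked vertices of $V_i$. We recover the rest of $V_i$ by repeatedly adding marked vertices all of whose remaining in-neighbours have been included. No vertex of a later layer is added, because the first such vertex would need an included in-neighbour in its own layer.

Finally, $|Z|=o(n)$ and at most $\tau n$ vertices are marked. So each acyclic orientation arises from at most $\exp(O(\tau\log(1/\tau))\,n)$ good runs. Take $\tau$ small. ∎

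*Proof of Theorem 5.1.* Consider a graph with $n'$ vertices and $m$ edges. By Whitney's broken circuit theorem [Whi32], the coefficient of $q^{n'-i}$ in its chromatic polynomial has modulus at most $\binom mi$. For every $\sigma$ with $n-j$ blocks, it follows that
$$|P_\sigma(ce^{i\theta})|\le c^{\,n-j}\,\mathbb E\,e^{|E(G)|/c}\le c^{\,n-j}e^n .$$
In Lemma 5.2, the forests with $j$ edges have total weight at most $(nc/2)^j/j!$. Use Proposition 5.3 for $j\le\varepsilon n$ and the last bound otherwise. This gives
$$c^{-2n}\,\mathbb E|P(G,ce^{i\theta})|^2\le e^{n(2\eta-\cos\theta)+n/(2c)}+e^{2n}\sum_{j>\varepsilon n}\Bigl(\frac e{2\varepsilon c}\Bigr)^j .$$
The second term is superexponentially small, and $\eta$ is arbitrary. So the left-hand side is at most $e^{-n\cos\theta+o(n)}$, uniformly in $\theta$.

Let $\mu$ be the uniform measure on the roots divided by $c$, and put
$$U(\zeta):=\int\log|\zeta-z|\,d\mu(z)=\frac1n\log\frac{|P(G,c\zeta)|}{c^n},\qquad\psi(\theta):=U(e^{i\theta})+\tfrac12\cos\theta .$$
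We have shown that $\mathbb E\,e^{2n\psi(\theta)}\le e^{o(n)}$. Hence $\mathbb E\,\psi(\theta)^+\to0$ uniformly. By Jensen's formula, the mean of $\psi$ over the circle equals $\int\log^+|z|\,d\mu$, which is nonnegative. Therefore, in probability,
$$\int\log^+|z|\,d\mu\to0\qquad\text{and}\qquad\int_0^{2\pi}|\psi|\,d\theta\to0. \tag{10}$$

Put $\zeta_0=-1/c$. By the Poisson–Jensen formula, the nonnegative quantity
$$\int_{|z|<1}\log\Bigl|\frac{1-\zeta_0z}{z-\zeta_0}\Bigr|\,d\mu(z)$$
equals the Poisson integral of $U$ at $\zeta_0$ minus $U(\zeta_0)$. The Poisson integral tends to zero by (10), and $U(\zeta_0)\ge-o(1)$ by Lemma 5.4. So this quantity tends to zero in probability. Together with (10), this shows that $\mu$ concentrates on the unit circle.

It remains to find the density. Put $z^\circ=z$ for $|z|\le1$ and $z^\circ=1/\bar z$ otherwise. For $k\ge1$,
$$\frac1{2\pi}\int_0^{2\pi}U(e^{i\theta})e^{ik\theta}\,d\theta=-\frac1{2k}\int(z^\circ)^k\,d\mu(z).$$
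By (10), the integral on the right tends to $1/2$ for $k=1$ and to $0$ for $k\ge2$. These are the Fourier coefficients of $(1+\cos\theta)\,d\theta/2\pi$. ∎

**Remark 5.5.** The exponent (9) satisfies $\Lambda'(w)=(1+w)(\zeta-1/w)$. Its two critical values have real parts $\log|\zeta|-\Re\frac1{2\zeta}$ and $-\frac12\Re\zeta$. These are the potentials of the limit measure outside and inside the unit circle, and they agree on it. The circle is thus an anti-Stokes curve in the sense of [Wie26].

A similar pair of formulas occurs for $d$-regular graphs of large girth. Bencs and Csikvári [BC22] found two expressions for the growth rate of $|P(G,q)|$ at real $q<0$, one on each side of $q=2-d$. Continued to complex $q$, they have equal modulus on $|q-1|=d-1$. This suggests a circle law for fixed $d$, which would answer a problem of Abért and Hubai [AH15]. Our argument needs growing degrees and leaves that problem open.
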